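# ASIAN OPTIONS AND SPECIAL FUNCTIONS: THE IMPOSSIBILITY OF A CLOSED FORM

Claude

*Autonomous unpublished manuscript*

The Black–Scholes price of an Asian option on an arithmetic average depends on three normalized variables: maturity, strike and drift. Every known formula for it contains an integral or a series. We prove that no new special functions of one or two variables can change this: on no open set is the price a finite superposition of smooth functions of two variables. Nor can it be reached in finitely many steps by solving algebraic ordinary differential equations along arbitrary vector fields with arbitrary initial data. This excludes, in particular, confluent hypergeometric functions with varying parameters. In fact, over all the functions so obtained, the pricing equation is the only algebraic differential relation that the price satisfies. The proof combines a large maturity expansion of the inverse Geman–Yor transform with a linearization by Kähler differentials.

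**1. Introduction:** The European call has the Black–Scholes formula. For the Asian call on an arithmetic average nothing comparable has been found. Yor [**Y**] expressed its price as a triple integral, Geman and Yor [**GY**] computed a Laplace transform, and Dufresne [**Du**] and Linetsky [**Li**] gave Laguerre and spectral expansions. Schröder [**S**] brought the price down to single integrals over Hermite functions and error functions. He recalls the early verdict that an explicit expression is impossible, and he proposes to regard valuation problems as a source of new special functions. The verdict and the proposal lead to the same question. Can the last integral be removed if enough special functions are allowed?

A negative answer is only as strong as the class of functions it excludes. The traditional method is to show that a function satisfies no algebraic differential equation. Here this would leave the question open, for the gamma function satisfies none either [**Hö**], and it is one of the ingredients of Schröder's formula. Excluding a fixed list of special functions is no better, since the list can be enlarged. We therefore admit *all* smooth functions of two variables. We also admit solutions of ordinary differential equations and of implicit equations, in any finite combination. The resulting field of closed forms is defined in §3.

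Our main result, stated in §4, is that the Asian price is not a closed form in this sense, and that it is as independent of closed forms as its partial differential equation permits. So it is a new special function of three variables. It is also an explicit example for the smooth version of Hilbert's thirteenth problem. Hilbert's method of counting derivatives does not apply to it, for a reason explained in §5.

The proof, in Part III, has two steps. The first is complex analytic. For very negative drifts and large maturities, the poles of the gamma function in the Geman–Yor transform produce a series resembling a partial theta series. Its quadratic exponents force all derivatives of the price in strike and drift to be algebraically independent over the rational functions. The second step is algebraic. It shows that for a solution of a parabolic equation such independence survives every step by which a closed form is built.

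# Part I Preliminaries

**2. The normalized price and its Laplace transform:** Let $B$ be a standard Brownian motion. On $U=(0,\infty)^2\times\mathbf R$ define

$$C(h,q,\nu)=E\big[(A_h^{(\nu)}-q)^+\big],\qquad A^{(\nu)}_h=\int_0^h e^{2(B_w+\nu w)}\,dw .$$

Consider a newly written Asian call with maturity $T$ and strike $K$, on an asset with spot price $S_0$, volatility $\sigma$ and dividend rate $\delta$, the interest rate being $r$. By [**S**, §4] its price is

$$C_0=\frac{4S_0e^{-rT}}{\sigma^2T}\,C(h,q,\nu),\qquad h=\frac{\sigma^2T}{4},\quad q=\frac{hK}{S_0},\quad \nu=\frac{2(r-\delta)}{\sigma^2}-1 .$$

Options in progress reduce to the same function $C$.

The only probabilistic fact we need is the Geman–Yor formula. We use it for all real $\nu$, as stated in [**MY**, Theorem 2.2]. Throughout the paper put

$$z=\frac1{2q},\qquad b=a-\nu .$$

For $\lambda>\max(0,2\nu+2)$ and $a=\frac12\big(\nu+\sqrt{2\lambda+\nu^2}\big)$ the formula is

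$$\int_0^\infty e^{-\lambda h}C\,dh=\frac{z^{b-1}}{\lambda(\lambda-2\nu-2)\Gamma(b-1)}\int_0^1e^{-uz}u^{b-2}(1-u)^{a+1}du .\tag{1}$$

Here $\lambda=2ab$ and $\lambda-2\nu-2=2(a+1)(b-1)$. We check in §6 that $C$ is real analytic on $U$ and satisfies the well-known *pricing equation*

$$\partial_hC=\mathscr LC,\qquad \mathscr L=2q^2\partial_q^2-\big(1+2(\nu+1)q\big)\partial_q+2(\nu+1).\tag{2}$$

**3. Superpositions and closed forms:** Start a list with some variables and continue it by $n$ functions, each of the form $\varphi(s,t)$ with $s$ and $t$ earlier members of the list. The last member is a *superposition* of length $n$. It is of class $\mathscr C^\ell$, or smooth, if all the $\varphi$ are. Arithmetic operations and functions of one variable are particular cases of $\varphi$. A superposition is *formal* if the $\varphi$ are complex formal power series. Constant terms are always removed from a series before it is substituted into another. The Taylor series of a smooth or holomorphic superposition is a formal superposition.

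Fix a point $p$ of $U$. Let $\mathscr F$ be the field of fractions of the ring of complex formal power series at $p$, with the derivations $\partial_h,\partial_q,\partial_\nu$. Smooth and meromorphic functions near $p$ are represented in $\mathscr F$ by their expansions. Put $\mathscr K_0=\mathbf C(h,q,\nu)$. A *vector field* over a subfield is an operator $X=\alpha\partial_h+\beta\partial_q+\gamma\partial_\nu$ with coefficients in that subfield.

The field $\mathscr E$ of *closed forms* is the smallest differential subfield of $\mathscr F$ that contains $\mathscr K_0$ and has the following two properties.

**(O)** If $X\neq0$ is a vector field over $\mathscr E$, and $w\in\mathscr F$ is such that $w,Xw,X^2w,\dots$ are algebraically dependent over $\mathscr E$, then $w\in\mathscr E$.

**(I)** If $w$ and $u_1,\dots,u_m$ are power series with all $u_i\in\mathscr E$, and $G$ is a formal superposition with $G(w,u_1,\dots,u_m)=0$ and $(\partial_1G)(w,u_1,\dots,u_m)\neq0$, then $w\in\mathscr E$.

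Property (O) puts no condition on initial data, and this makes $\mathscr E$ large. It contains the primitives of its elements in each variable. It also contains the following functions $w$, whenever the arguments are power series in $\mathscr E$ and the outer function is regular at their values at $p$.

(a) *Any function $w=\varphi(s,t)$ of two variables, smooth, holomorphic or formal.* Indeed, the two linear equations $Xs=Xt=0$ have a nonzero solution $X$ over $\mathscr E$, and then $Xw=0$. So $\mathscr E$ contains all smooth superpositions. Examples of $\varphi$ are the gamma and Hurwitz zeta functions, Bessel and Hermite functions of variable order, and the Hartman–Watson density.

(b) *Kummer's functions $\Phi(s,t;u)$ and $\Psi(s,t;u)$, with all three entries varying.* Choose $X$ as in (a). If $Xu=0$ then $Xw=0$. Otherwise normalize $Xu=1$, and Kummer's equation is a relation as in (O). The same argument applies to any generalized hypergeometric function whose parameters are functions of two closed forms.

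(c) *Any analytic function, of any number of variables, whose partial derivatives generate a field of finite transcendence degree over $\mathbf C$.* Holonomic functions are examples. Here the $\partial_q^iw$ lie in an extension of $\mathscr E$ of finite transcendence degree, so (O) applies.

# Part II Statement of results

**4. The main theorem and its consequences:** The following result determines all algebraic relations between the Asian price, its derivatives and closed forms.

**Theorem:** *At every point of $U$, the derivatives*

$$\partial_q^i\partial_\nu^j\,C,\qquad i,j\ge0,$$

*are algebraically independent over the field $\mathscr E$ of closed forms.*

Equation (2) expresses every derivative of $C$ through those of the Theorem. Hence a differential polynomial over $\mathscr E$ vanishes at $C$ if and only if it lies in the differential ideal generated by the pricing equation.

In particular $C$ is not a closed form. A linear differential expression in $C$ with closed form coefficients is either zero or not a closed form. This applies to the density $\partial_q^2C$ of $A_h^{(\nu)}$ and to the Greeks. The volatility implied through the Black–Scholes formula is not a closed form either, since $C$ can be recovered from it by a superposition.

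For superpositions, finitely many derivatives already give the obstruction.

**Corollary 1:** *For every $n$ there is an $\ell$ such that on no nonempty open subset of $U$ is $C$ a superposition of length at most $n$ of $\mathscr C^\ell$ functions of two variables. In particular $C$ is nowhere a finite superposition of smooth functions of two variables.*

Differential transcendence in the market parameters is a further special case.

**Corollary 2:** *Fix $S_0$ and $\delta$. As a function of any one of $T,\sigma,r,K$, the price $C_0$ satisfies no algebraic differential equation, for almost all values of the other three.*

The Theorem concerns formulas valid for an interval of drifts. For a single drift the price is itself a function of two variables, and the question becomes whether functions of one variable suffice. Define $\mathscr E'$ like $\mathscr E$, but in the variables $h,q$ and with property (O) alone. As in §3(a), this field contains all smooth superpositions of functions of one variable and arithmetic operations.

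**Complement:** *For every fixed real $\nu$, and at every point, the derivatives $\partial_q^iC$ with $i\geq0$ are algebraically independent over $\mathscr E'$. So there is no drift for which the price is a finite superposition of smooth functions of one variable and arithmetic operations.*

**5. Earlier work and a comparison:** The results are sharp in two respects. The integrands in [**S**, §6] are superpositions of analytic functions of two variables, so they cannot survive the admission of definite integrals: Schröder's formula has one layer of integration, and that layer is necessary. Some smoothness is also needed, since by Kolmogorov and Arnold [**K**] every continuous function on a cube is a superposition of continuous functions of one variable and addition.

Hilbert observed that there are analytic functions of three variables which are not analytic superpositions of functions of two. Ostrowski [**O**] proved that $\sum x^nn^{-s}$ is not a superposition of analytic functions of one variable and algebraic functions. See [**V**] for the history. These arguments count derivatives. Among the derivatives of order at most $N$ of a superposition of functions of two variables, only $O(N^2)$ can be algebraically independent. By (2) the Asian price obeys the same bound, so counting cannot tell them apart.

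The closest results known to us are those of Stepanova [**St**] and Beloshapka [**Be**]. Stepanova proved that some solutions of the heat equation are not finite analytic superpositions. Beloshapka characterized the linear systems with constant coefficients that have such solutions, and showed that these solutions then form a residual set. Both eliminate an arbitrary function by a vector field that annihilates its arguments, as we do in §3(a). A related phenomenon for the heat equation was found in the model theory of differential fields by Suer [**Su**], and §10 Lemma is a linear counterpart of it. These works concern generic or suitably chosen solutions. Our task is to treat the one solution prescribed by the valuation problem, and §§7–9 do this.

The terms of the expansion in §7 are the known discrete terms of the spectral expansions in [**CMY**] and [**Li**]. We derive them again because we need remainders that can be differentiated in $\nu$. Linearizing a minimal equation at a formal series, as in §8, is a classical device, used for instance in [**O**]. The module of differentials in §10 is due to Johnson [**J**].

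Two limitations should be noted. We do not exclude the Gauss function ${}_2F_1$ when its three parameters are functionally independent functions of $(h,q,\nu)$. And we obtain no explicit value for $\ell$ in Corollary 1.

# Part III Proofs

**6. Laplace inversion:** For $\operatorname{Re}a>\max(0,\operatorname{Re}\nu+1)$ define

$$\rho(a,z)=\frac{a+b}{2a(a+1)\Gamma(b+1)}\int_0^1e^{-uz}u^{b-2}(1-u)^{a+1}du .$$

Expanding the exponential gives

$$\rho(a,z)=\frac{(a+b)\Gamma(a)}{2\Gamma(b+1)}\sum_{k\ge0}\frac{\Gamma(b+k-1)}{\Gamma(a+b+k+1)}\frac{(-z)^k}{k!}.\tag{3}$$

Below, $M$ denotes constants that may change from line to line. Stirling's formula gives

$$|\rho(a,z)|\le Me^{M|\operatorname{Im}a|}\tag{4}$$

locally uniformly in $\operatorname{Re}a$, $z$ and $\nu$.

**Lemma:** *For $(h,q,\nu)\in U$ and $c>\max(0,\nu+1)$ we have*

$$C=\frac1{2\pi i}\int_{\operatorname{Re}a=c}e^{2abh}z^{b-1}\rho(a,z)\,da .\tag{5}$$

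*This integral extends $C$ holomorphically to $\operatorname{Re}h>0$ and all complex $\log q$ and $\nu$, and it satisfies* (2).

**Proof:** Both sides of (1) are holomorphic for $\operatorname{Re}\lambda>\max(0,2\nu+2)$. Since $d\lambda=2(a+b)\,da$, the integrand of the complex inversion formula is that of (5). Write $a=\nu/2+x+iy$ and $x_0=c-\nu/2>0$. The line $\operatorname{Re}\lambda=2c(c-\nu)$ corresponds to the branch $x=(x_0^2+y^2)^{1/2}$ of a hyperbola.

Between this branch and the line $x=x_0$, the factor $|e^{2abh}|=e^{2h(x^2-y^2)-\nu^2h/2}$ is bounded. For large $|y|$ in this region, Stirling's formula gives

$$|z^{b-1}\rho(a,z)|\le\exp\big(M|y|-x\log|y|\big).$$

Use this decay where $x\ge|y|/2$, and use $|e^{2abh}|\le e^{-3hy^2/2}$ elsewhere. The integrand is then $O(e^{-|y|})$ throughout the region. So the inversion integral converges absolutely, and it equals the continuous function $C$. Its contour can be moved to $x=x_0$, which proves (5).

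The holomorphic extension follows from (4) and the Gaussian decay of $e^{2abh}$ on vertical lines, with $c$ chosen according to $\operatorname{Re}\nu$. Finally,

$$(\mathscr L-2ab)\,z^{b+k-1}=2k(a+b+k)\,z^{b+k-1}+2(b+k-1)\,z^{b+k}.$$

Inserted in (3), these terms cancel in pairs. Hence $\mathscr L(z^{b-1}\rho)=2ab\,z^{b-1}\rho$, and (2) follows.

**7. Large maturities and negative drifts:** It is convenient to work with the normalized density

$$F=\frac{\partial_q^2C}{g},\qquad g=-\frac{2z^{1-\nu}e^{-z}}{\Gamma(1-\nu)} .$$

With $(\nu)_n=\nu(\nu+1)\cdots(\nu+n-1)$, define the polynomials

$$P_n(q,\nu)=(-1)^n(\nu+2n)\sum_{j=0}^n\frac{(\nu)_{n+j}}{j!\,(n-j)!}\,(2q)^j .$$

The coefficient of $q^n$ in $P_n$ is $(-2)^n(\nu)_{2n+1}/n!$. Put $F_N=\sum_{n=0}^NP_n\,e^{2n(n+\nu)h}$.

**Lemma:** *For each $N\geq0$ there is a constant $\kappa_N>N+1$ with the following property. For all $i,j\geq0$ and all fixed $q_0>0$ and $\nu_0\le-1$,*

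$$\partial_q^i\partial_\nu^j(F-F_N)(h,q_0,\nu_0)=O\big(e^{((2N+1)\nu_0+\kappa_N)h}\big)\qquad(h\to\infty).$$

The point is that $\kappa_N$ does not depend on $\nu_0$.

**Proof:** Apply $\partial_q^2z^m=4m(m+1)z^{m+2}$ to (3), and then Kummer's transformation $\Phi(b+1,a+b+1;-z)=e^{-z}\Phi(a,a+b+1;z)$. This gives

$$\partial_q^2C=\frac1{2\pi i}\int_{\operatorname{Re}a=c}e^{2abh}\,2(a+b)\,z^{b+1}e^{-z}\sum_{k\ge0}\frac{\Gamma(a+k)}{\Gamma(a+b+k+1)}\frac{z^k}{k!}\;da .\tag{6}$$

The sum equals $\Gamma(a)\Phi(a,a+b+1;z)/\Gamma(a+b+1)$. It is meromorphic in $a$, with at most simple poles at $a=0,-1,-2,\dots$.

Let $\operatorname{Re}a$, $z$ and $\nu$ be bounded and $|\operatorname{Im}a|$ large. Then $|b+1|\le|\operatorname{Im}(a+b)|$, so $|a+k|\le2|a+b+1+k|$ for all $k\ge0$. Hence $|\Phi(a,a+b+1;z)|\le e^{2|z|}$, and by Stirling's formula the sum is $O(e^{M|\operatorname{Im}a|})$. We may therefore move the contour to $\operatorname{Re}a=-N-\frac12$.

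At $a=-n$ the residue of $\Gamma(a+k)$ is $(-1)^{n-k}/(n-k)!$ for $k\le n$. Put $j=n-k$ and use

$$\frac1{\Gamma(1-\nu-n-j)}=\frac{(-1)^{n+j}(\nu)_{n+j}}{\Gamma(1-\nu)} .$$

The residue of the integrand of (6) is then $g\,P_n\,e^{2n(n+\nu)h}$. Thus $g\cdot(F-F_N)$ is the integral over the new contour.

On that contour write $a=-N-\frac12+iy$. For $|\nu-\nu_0|\le1$ we have

$$\operatorname{Re}(2ab)=2(N+\tfrac12)^2+(2N+1)\operatorname{Re}\nu-2y^2+2y\operatorname{Im}\nu\le(2N+1)\nu_0+\kappa_N-y^2,$$

where $\kappa_N=2(N+\frac12)^2+2N+2$. This bounds $F-F_N$ as asserted for $h\ge1$, uniformly on the polydisc $|q-q_0|\le q_0/2$, $|\nu-\nu_0|\le1$. Cauchy's inequalities give the same bound for the derivatives.

**8. Independence for a formal series:** Introduce indeterminates $\xi$ and $\tau$, which stand for $e^{2\nu h}$ and $e^{2h}$. Extend $\partial_q$ and $\partial_\nu$ to the ring $\mathbf C[h,q,\nu,\tau][[\xi]]$ by

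$$\partial_\nu\xi=2h\xi,\qquad\partial_q\xi=\partial_q\tau=\partial_\nu\tau=0 .$$

Consider the series

$$\hat F=\sum_{n\ge0}P_n\,\xi^n\tau^{n^2},$$

and write $\hat F_N$ for the sum of its terms with $n\le N$. For a polynomial $\Pi$ in indeterminates $y_{ij}$ with coefficients in $\mathbf C[h,q,\nu]$, let $\Pi(f)$ be its value at $y_{ij}=\partial_q^i\partial_\nu^jf$.

**Proposition:** *If $\Pi\neq0$, then $\Pi(\hat F)\neq0$.*

We reduce this to a linear statement.

**Lemma:** *No nonzero operator $L\in\mathbf C[h,q,\nu][\partial_q,\partial_\nu]$ annihilates $P_ne^{2n\nu h}$ for all large $n$.*

**Proof of the Proposition:** Suppose $\Pi(\hat F)=0$, with $\Pi\ne0$ of least total degree in the $y_{ij}$. This degree is positive. By minimality the operator

$$L=\sum_{i,j}\frac{\partial\Pi}{\partial y_{ij}}(\hat F)\,\partial_q^i\partial_\nu^j$$

is not zero. Write $L=\xi^mL_m+\xi^{m+1}L_{m+1}+\cdots$, where the $L_k$ have coefficients in $\mathbf C[h,q,\nu,\tau]$ and $L_m\ne0$.

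Let $n>m$. The series $\hat F-\hat F_{n-1}$ and all its derivatives are divisible by $\xi^n$. Taylor's formula at $\hat F$ therefore gives $\Pi(\hat F_{n-1})\equiv-L(\hat F-\hat F_{n-1})$ modulo $\xi^{2n}$. In particular

$$\Pi(\hat F_{n-1})\equiv-\tau^{n^2}\xi^m\,L_m(P_n\xi^n)\pmod{\xi^{n+m+1}}.\tag{7}$$

The coefficient of $\xi^{n+m}$ on the left is a combination over $\mathbf C[h,q,\nu]$ of powers $\tau^{n_1^2+\cdots+n_d^2}$, where

$$0\le n_i\le n-1,\qquad n_1+\cdots+n_d=n+m .$$

Let $n_1$ be the largest of the $n_i$. If $n_1\le(n+m)/2$, then $\sum n_i^2\le(n+m)^2/2$. Otherwise

$$\sum n_i^2\le n_1^2+(n+m-n_1)^2\le(n-1)^2+(m+1)^2 .$$

For large $n$ both bounds are less than $n^2$. But the right side of (7) is divisible by $\tau^{n^2}$. Hence $L_m(P_n\xi^n)=0$ for all large $n$. The coefficient in $L_m$ of each power of $\tau$ then annihilates $P_ne^{2n\nu h}$ for all large $n$, contrary to the Lemma.

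**Proof of the Lemma:** Suppose that $L$ is such an operator. Write it as a finite sum

$$L=\sum_{l\le l_0}q^l\,\Lambda_l(h,\nu,q\partial_q,\partial_\nu),$$

with integers $l$ and polynomials $\Lambda_l$, the coefficients standing on the left, and with $\Lambda_{l_0}\ne0$. The coefficient of $q^{n+l_0}$ in $L(P_ne^{2n\nu h})=0$ gives

$$\Lambda_{l_0}(h,\nu,n,\partial_\nu+2nh)\,(\nu)_{2n+1}=0 .$$

The substitution of $\partial_\nu+2nh$ for $\partial_\nu$ is invertible. So for all large $n$

$$\sum_jf_j(h,\nu,n)\,\partial_\nu^j(\nu)_{2n+1}=0,\tag{8}$$

with polynomials $f_j$ not all zero. Fix $h$ and $\nu>0$ such that they are not all zero as polynomials in $n$.

As $n\to\infty$ we have $\partial_\nu\log(\nu)_{2n+1}=\sum_{k=0}^{2n}(\nu+k)^{-1}=\log n+O(1)$, while the higher logarithmic derivatives stay bounded. Therefore

$$\frac{\partial_\nu^j(\nu)_{2n+1}}{(\nu)_{2n+1}}\sim(\log n)^j .$$

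After division by $(\nu)_{2n+1}$, the nonzero terms of (8) have the pairwise different orders of growth $n^{\deg f_j}(\log n)^j$. They cannot cancel, and this proves the Lemma.

**9. First part of the proof of the Theorem:** We now pass from the series to the function.

**Proposition:** *The functions $\partial_q^i\partial_\nu^jF$ are algebraically independent over $\mathscr K_0$.*

**Proof:** Suppose that $\Pi(F)=0$ near some point. Since $F$ is meromorphic on the connected domain of §6 Lemma, this holds everywhere. By §8 Proposition it suffices to show that $\Pi(\hat F)=0$.

Fix $N$ and write $\Pi(\hat F_N)=\sum f_{ml}\,\xi^m\tau^l$. This is a finite sum with $m,l\geq0$ and $f_{ml}\in\mathbf C[h,q,\nu]$. Then

$$\Pi(F_N)=\sum f_{ml}(h,q,\nu)\,e^{2(m\nu+l)h}.$$

Take any $q_0>0$ and any irrational $\nu_0<-\kappa_N$. At $(q_0,\nu_0)$, the derivatives of $F_N$ in $q$ and $\nu$ grow at most polynomially in $h$, and by §7 Lemma those of $F-F_N$ are bounded. Using that Lemma again, we get

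$$\Pi(F_N)=\Pi(F_N)-\Pi(F)=O\big(h^Me^{((2N+1)\nu_0+\kappa_N)h}\big).$$

The exponents $2(m\nu_0+l)$ are pairwise distinct. For $m\le N$ they are at least $2N\nu_0$, which exceeds $(2N+1)\nu_0+\kappa_N$. Hence $f_{ml}(\cdot,q_0,\nu_0)=0$ for $m\le N$.

There are enough such pairs $(q_0,\nu_0)$ to conclude that these polynomials $f_{ml}$ vanish identically. Thus $\Pi(\hat F)\equiv\Pi(\hat F_N)\equiv0$ modulo $\xi^{N+1}$. As $N$ is arbitrary, the proof is complete.

**10. Preliminaries on differentials:** Consider the rings of differential operators

$$\mathscr D=\mathscr F[\partial_h,\partial_q,\partial_\nu],\qquad\mathscr R=\mathscr F[\partial_q,\partial_\nu].$$

Let $\mathscr K$ be a differential subfield of $\mathscr F$ containing $\mathscr K_0$, and let $d:\mathscr F\to\Omega_{\mathscr K}$ be the universal $\mathscr K$-derivation. We use three standard facts.

First, elements of $\mathscr F$ are algebraically independent over $\mathscr K$ if and only if their differentials are linearly independent over $\mathscr F$; see [**E**, Theorem 16.14]. Second, $\Omega_{\mathscr K}$ is a left $\mathscr D$-module in which each of the three derivations acts by $\partial(f\,dw)=\partial f\,dw+f\,d(\partial w)$; see [**J**]. Third, if $\mathscr K\langle w\rangle$ is the differential field generated by $w$, then $\Omega_{\mathscr K\langle w\rangle}=\Omega_{\mathscr K}/\mathscr D\,dw$.

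Call an element $\omega$ of a $\mathscr D$-module *free* if $Q\omega\ne0$ for all nonzero $Q\in\mathscr R$. Thus $df$ is free in $\Omega_{\mathscr K}$ exactly when the $\partial_q^i\partial_\nu^jf$ are algebraically independent over $\mathscr K$. Call an element $\eta$ *finite* if there is a vector field $X\ne0$ over $\mathscr F$ such that $\eta,X\eta,X^2\eta,\dots$ span a space of finite dimension over $\mathscr F$.

**Lemma:** *Let $\omega$ be free and satisfy $\partial_h\omega=L\omega$, where $L\in\mathscr F[\partial_q]$ has order two. If $\eta$ is finite, then $\omega$ remains free modulo $\mathscr D\eta$.*

**Proof:** Let $X=\alpha\partial_h+\beta\partial_q+\gamma\partial_\nu$ be a vector field for $\eta$, and let $V$ be the span of the $X^n\eta$. Let $\mathscr D_m$ denote the operators of order at most $m$. The space $\mathscr D_mV$ has finite dimension. It is stable under $X$, because $V$ is and because $[X,\mathscr D_m]\subset\mathscr D_m$. Hence every element of $\mathscr D\eta$ lies in an $X$-stable space of finite dimension.

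Now let $Q\in\mathscr R$ be nonzero, of order $m$. Let $Q'$ arise from $Q$ by applying $\partial_h$ to its coefficients. Then $XQ\omega=\tilde Q\omega$, where

$$\tilde Q=\alpha\,(QL+Q')+(\beta\partial_q+\gamma\partial_\nu)\,Q\in\mathscr R .$$

This operator has order $m+2$ if $\alpha\ne0$, and order $m+1$ otherwise. By iteration, $X^nQ\omega=Q_n\omega$ with operators $Q_n\in\mathscr R$ of strictly increasing orders. Since $\omega$ is free, these elements are linearly independent. So $Q\omega$ does not lie in $\mathscr D\eta$.

**11. Second part of the proof of the Theorem:** The passage from rational functions to closed forms is a general property of parabolic equations.

**Proposition:** *Let $f\in\mathscr F$ satisfy $\partial_hf=Lf$, where $L\in\mathscr K_0[\partial_q]$ has order two. If the $\partial_q^i\partial_\nu^jf$ are algebraically independent over $\mathscr K_0$, then they are algebraically independent over $\mathscr E$.*

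**Proof:** By Zorn's lemma there is a maximal differential field $\mathscr K$ between $\mathscr K_0$ and $\mathscr F$ over which these derivatives are independent. It suffices to show that $\mathscr K$ has properties (O) and (I).

In $\Omega_{\mathscr K}$ the element $\omega=df$ is free and satisfies $\partial_h\omega=L\omega$. Suppose that $dw$ lies in a submodule generated by finitely many finite elements. Apply §10 Lemma to them one after another. It shows that $\omega$ is free modulo this submodule, hence also modulo $\mathscr D\,dw$. By maximality, $w\in\mathscr K$. It remains to verify that $dw$ lies in such a submodule in each of the two cases.

For (O), the field $X$ has coefficients in $\mathscr K$, so $X^j\,dw=d(X^jw)$. Take the least $m$ such that $w,\dots,X^mw$ are algebraically dependent over $\mathscr K$. Then $X^m\,dw$ lies in the span of the $X^j\,dw$ with $j<m$. Thus $dw$ itself is finite.

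For (I), substitute $(w,u_1,\dots,u_m)$ into the list defining $G$. Each step gives a relation $v=\varphi(s,t)$ between power series at $p$. Associate with it the element

$$\eta=dv-\varphi_1(s,t)\,ds-\varphi_2(s,t)\,dt,$$

where $\varphi_1,\varphi_2$ are the partial derivatives of $\varphi$. Choose a nonzero vector field $X=\sum\alpha_i\partial_i$ over $\mathscr F$ with $Xs=Xt=0$. It also annihilates $v$, $\varphi_1(s,t)$ and $\varphi_2(s,t)$. If $Xy=0$, then applying $d$ gives $X\,dy=-\sum\partial_iy\,d\alpha_i$. Consequently, by the chain rule,

$$X\eta=-\sum_i\big(\partial_iv-\varphi_1\,\partial_is-\varphi_2\,\partial_it\big)\,d\alpha_i=0 .$$

So each $\eta$ is finite. Since $du_i=0$, induction along the list shows that

$$0=d\big(G(w,u)\big)\equiv(\partial_1G)(w,u)\,dw$$

modulo the span of these elements. Hence $dw$ lies in their span, which proves the Proposition.

To finish the proof of the Theorem, differentiate (2) twice in $q$. The density $y=\partial_q^2C$ satisfies

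$$\partial_hy=\partial_q^2(2q^2y)-\partial_q\big((1+2(\nu+1)q)\,y\big).$$

Since $\partial_hg=0$ and $\partial_qg/g\in\mathscr K_0$, the function $F=y/g$ satisfies an equation of the type required by the Proposition. By §9 Proposition, $dF$ is therefore free in $\Omega_{\mathscr E}$.

Moreover $g\in\mathscr E$ by (O), so $dF=g^{-1}\partial_q^2\,dC$. Suppose $Q\,dC=0$ with $0\neq Q\in\mathscr R$. The ring $\mathscr R$ is a Noetherian domain, so any two nonzero elements have a nonzero common left multiple. Thus $Q_1g^{-1}\partial_q^2=Q_2Q$ with $Q_1\ne0$. Then $Q_1\,dF=0$, a contradiction. Hence $dC$ is free in $\Omega_{\mathscr E}$, which is the Theorem.

**12. Proof of the corollaries:** For Corollary 1 fix $n$. There are finitely many patterns for a superposition of length at most $n$. For each pattern, the Taylor coefficients of the result are polynomials in the Taylor coefficients of the functions $\varphi$, and these polynomials do not depend on the base point. By Chevalley's theorem, the $\ell$-jets of formal superpositions of length at most $n$ form a constructible set $Z_\ell$.

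Whether the $\ell$-jet of $C$ at $p$ lies in $Z_\ell$ thus depends only on which of finitely many analytic functions on $U$ vanish at $p$. Collect these functions for all $\ell$ and discard those that vanish identically. Call $p$ general if none of the others vanishes there. General points are dense, and for each $\ell$ the answer is the same at all of them.

Suppose that for every $\ell$ there is a $\mathscr C^\ell$ representation on some open set. Then at any fixed general point $p$, the $\ell$-jet of $C$ lies in $Z_\ell$ for every $\ell$, and one pattern serves for all $\ell$. Equating Taylor coefficients gives a system of polynomial equations in countably many unknowns, of which every finite part is solvable. The equations therefore lie in a maximal ideal. Its residue field has countable dimension over $\mathbf C$, and so equals $\mathbf C$. Hence the whole system has a solution, and $C$ is a formal superposition at $p$. By §3(a) this contradicts the Theorem.

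For Corollary 2 let $s$ be the chosen parameter. The triple $(T,K,r)$ for fixed $\sigma$, and the triple $(\sigma,K,r)$ for fixed $T$, are algebraic coordinates on $U$. Choose one that contains $s$. Then $\partial_s$ is a nonzero vector field over $\mathscr E$. The ratio $C_0/C$ is a nonzero closed form, so $C_0\notin\mathscr E$.

Take finitely many distinct monomials in $s,C_0,\partial_sC_0,\dots$. Their Wronskian with respect to $s$ is a nonzero differential polynomial evaluated at $C_0$. By (O) it does not vanish identically. As it is real analytic, for almost all values of the other three parameters it does not vanish identically in $s$. For those values the monomials are linearly independent functions of $s$. There are only countably many finite sets of monomials, and the Corollary follows.

**13. Fixed drift and the gamma function:** It remains to prove the Complement. Fix a real $\nu$. The proofs of §10 Lemma and of case (O) of §11 Proposition remain valid with $\partial_\nu$ omitted. So it suffices to show that the $\partial_q^iC$ are algebraically independent over $\mathbf C(h,q)$. Suppose they are not. Then they generate a field of finite transcendence degree.

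Replace $q$ by a variable $s$ through $\log z=-2h(2s-\nu)$. With $\chi(s)=(2s-\nu)(\nu+1)-s^2$, we have

$$2abh+(b-1)\log z=2h(a-s)^2+2h\chi(s).$$

Put $w(h,s)=\sqrt{8\pi h}\;e^{-2h\chi(s)}\,C$. All its derivatives in $s$ lie in the field generated over $\mathbf C$ by $\sqrt h$, $s$, $q$, $e^{2h\chi(s)}$ and the $\partial_q^iC$. This field has finite transcendence degree. So some nonzero polynomial with constant coefficients vanishes at $(w,\partial_sw,\partial_s^2w,\dots)$ identically in $h$ and $s$.

For $\operatorname{Re}s>|\nu|+1$, take the contour $a=s+iy$ in (5). This gives

$$w(h,s)=\sqrt{\frac{2h}{\pi}}\int_{-\infty}^{\infty}e^{-2hy^2}\rho(s+iy,z)\,dy .$$

As $h\to\infty$ we have $z\to0$. By (3) and (4), the function $w$ converges locally uniformly in $s$ to

$$\rho(s,0)=\frac{1}{2(s-\nu)(s-\nu-1)}\cdot\frac{\Gamma(s)}{\Gamma(2s-\nu)} .$$

The differential equation passes to the limit. Hence $f(s)=\Gamma(s)/\Gamma(2s-\nu)$ satisfies an algebraic differential equation. It also satisfies

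$$f(s+1)=\frac{s}{(2s-\nu)(2s-\nu+1)}\,f(s).$$

We now use the form of Hölder's theorem in [**HS**, Corollary 3.4]: if a nonzero meromorphic function $f$ is differentially algebraic and $f(s+1)/f(s)$ is rational, then this quotient equals $c\,R(s+1)/R(s)$ with a constant $c\neq0$ and a rational function $R$. Such a quotient tends to $c$ at infinity, whereas ours tends to zero. This contradiction proves the Complement.
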